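\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\up{\uparrow}
\def\dn{\downarrow}

\begin{document}

\title{Colliding clouds of spin-polarized fermions bounce on either branch of a Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two clouds of resonantly interacting fermions with opposite spins rebound when they collide, and then stay apart. This has been explained by an ansatz-based calculation with a repulsive equation of state, and by Boltzmann simulations without mean fields. We prove that both effects follow from strong spin drag, conservation laws and Pauli pressure, whether the interactions are attractive or repulsive. Our bounds are explicit and hold for every mirror-symmetric solution of quasi-one-dimensional two-fluid hydrodynamics that starts from separated ground-state clouds, with shocks allowed.
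\end{abstract}

\maketitle

\section{Introduction}

In a trapped Fermi gas one can prepare a state far from equilibrium and watch it evolve. It is tempting to read an equation of state from the motion that follows. To do so, one must first know which features of the motion would occur for any equation of state.

The experiment of Sommer {\it et al.}~\cite{Sommer11} is a case in point. Clouds of $\up$ and $\dn$ atoms are released on opposite sides of an elongated trap. At unitarity they reflect from one another, oscillate, and remain separated for many trap periods.

Taylor, Zhang, Schneider and Randeria~\cite{Taylor11} reproduced this behavior hydrodynamically. They integrated a two-parameter Thomas-Fermi (TF) ansatz numerically, using an approximate energy functional for the repulsive ``upper branch,'' and took the agreement as evidence for that metastable state. Later simulations with repulsive interactions do without the ansatz~\cite{Grochowski17}. A different explanation, collisions alone, was proposed in Ref.~\cite{Sommer11}. Goulko, Chevy and Lobo~\cite{Goulko11} supported it by simulating the Boltzmann equation for initial temperatures $T\ge0.2T_F$, and traced the bounce to the axial breathing mode. Their model has no mean field, and Heiselberg~\cite{Heiselberg12} pointed out that the role of attraction or repulsion at low temperature remained unsettled. We know of no proof of the bounce that covers the strongly interacting gas on either branch.

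Here we give one, with no ansatz for the profiles and no particular energy functional. Let $R$ be the axial TF radius. For the initial state of Ref.~\cite{Taylor11} and sufficiently strong drag, we obtain three results.
(1) The clouds do not interpenetrate.
(2) The rms distance of the atoms from the trap center falls from $1.06R$ to less than $0.322R$, and then rebounds to more than $0.692R$.
(3) The center of mass of each cloud reverses its motion, and its average distance from the trap center over long windows exceeds $0.326R$.
We also treat every larger initial separation. All of these statements apply to the attractive branch.

\section{Hydrodynamics}

We make two assumptions. (i) The gas is in local equilibrium, including across the tightly confined radial direction, and flows along the axis~\cite{Bertaina10,Hou13}. (ii) Collisions conserve momentum and exert a strong friction on the relative motion of the spins.

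We set $m=\omega_z=1$ and measure lengths in units of $R/\sqrt8$, so that $R^2=8$. Each line density $n_\sigma(z,t)$ is normalized to one. Let $p$ and $e$ be the pressure and the internal energy integrated over the cross section, with the radial trap energy included in $e$. Writing $n=n_\up+n_\dn$, $j=\sum_\sigma n_\sigma v_\sigma$ and $\Pi=p+\sum_\sigma n_\sigma v_\sigma^2$, we have
\beq
\partial_tn_\sigma+\partial_z(n_\sigma v_\sigma)=0,\qquad \partial_tj+\partial_z\Pi=-zn. \label{hydro}
\eeq
These equations are understood in the sense of distributions, so shocks are allowed. We take $n$ and $\Pi$ to be bounded on finite time intervals, but the size of the bound never enters.

Initially the clouds are at rest in their ground states, displaced by $d\ge R$:
\beq
n_{\up,\dn}(z,0)=n_0(z\mp d),\qquad n_0(z)=\frac{16}{5\pi R}\Big(1-\frac{z^2}{R^2}\Big)_+^{5/2},
\eeq
where $x_+=\max(x,0)$. Reference~\cite{Taylor11} has $d=R$. As there, we consider motion that is symmetric under $z\to-z$ combined with $\up\leftrightarrow\dn$. Then $\int_0^\infty n\,dz=1$, and we define
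\beq
X=\int_0^\infty\! zn\,dz,\quad I=b^2=\int_0^\infty\! z^2n\,dz,\quad K=\frac12\int_0^\infty\!\sum_\sigma n_\sigma v_\sigma^2\,dz,\quad P=\int_0^\infty\! p\,dz,\quad \varepsilon=\int_0^\infty\! n_\dn\,dz .
\eeq
Thus $b$ is the rms distance from the trap center and $\varepsilon$ is the fraction of atoms on the wrong side. The center of mass of the $\up$ cloud is $\bar z=X-2\int_0^\infty zn_\dn\,dz$, so that
\beq
X-2b\sqrt{\varepsilon}\le\bar z\le X\le b. \label{com}
\eeq

The energy per atom is $E=K+I/2+\int_0^\infty e\,dz$, with $K$, $I$ and $P$ finite. An {\it isolated} gas keeps its initial energy $E_0$. We also allow a {\it cooled} gas, for which only $E\le E_0$ is required. This is the case in a zero-temperature description, which discards the heat produced by friction and shocks.

We do not need the equation for the spin current, only its dissipation. With $w=v_\up-v_\dn$, we assume
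\beq
\Lambda\int dt\int dz\;g(n_\up,n_\dn,p,w)\le S. \label{drag}
\eeq
Here $\Lambda$ is the drag strength, of order $E_F/\hbar\omega_z$ at unitarity, and neither $g\ge0$ nor $S$ depends on $\Lambda$. We require $g$ to have a positive lower bound on each compact set of states with $n_\up n_\dn w\neq0$. For a cooled gas, $\Lambda g$ is the frictional power and $S$ is the available energy. For an isolated gas, $\Lambda g$ is the frictional entropy production and $S$ is the equilibrium entropy at energy $E_0$. The friction may be nonlinear in $w$. Unlike the term $-\gamma v_\sigma$ of Ref.~\cite{Taylor11}, it does not act on the total momentum.

\section{Energy functional}

A polarized gas at $T=0$ has $p=An^{7/5}$ and $e=\frac52p$. In our units $An_0^{7/5}=n_0(R^2-z^2)/7$, so that $P(0)=1$ and $E_0=3+d^2/2$. Let $n_<=\min(n_\up,n_\dn)$. We assume only that, for some constant $C$,
\beq
p\ge A\nu^{7/5}\ \ \text{with}\ \ \nu=(n-Cn_<)_+,\qquad
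p\ge\frac{n^{7/5}}{C}-Cn,\qquad
\big|e-\tfrac52p\big|\le Cn_<(1+n^{1/5}). \label{eos}
\eeq

These conditions hold on both branches at unitarity. Scale invariance and the radial virial theorem give $e=\frac52p$ at any temperature and polarization~\cite{Thomas05,Hou13}. In three dimensions, the ground-state energy density is that of the polarized gas times a function $f(x)$ of the minority fraction. Stability of the unitary gas means that $f$ has a positive lower bound. A finite polaron binding energy~\cite{Chevy06} then gives $f\ge(1-Cx)_+\ge(1-Cx)_+^{5/3}$. Heating, or moving to the upper branch, only raises the energy. Minimizing over radial profiles at fixed line density yields the first two conditions.

Put $\delta=\sup\sqrt\varepsilon$, taken over the time interval under study. The constants in $O(\delta)$ will depend only on $d$ and $C$. Appendix~\ref{A} shows that $K$, $I$ and $P$ are bounded by such constants, and that
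\beq
E=K+\tfrac12I+\tfrac52P+O(\delta). \label{energy}
\eeq

Pauli pressure gives two lower bounds on $P$. For any $\mu\ge0$ we have $\frac52A\nu^{7/5}\ge\mu\nu-p_\mu$, where $p_\mu\propto\mu^{7/2}$ is the pressure of the polarized gas at chemical potential $\mu$. First choose $\mu=[4-(z-X)^2/2]_+$, for which $\int_0^\infty p_\mu\,dz\le1$. Next choose $\mu=(2/\lambda)^{2/5}[4-z^2/2\lambda^2]_+$ with $\lambda\ge1$, for which $\int_0^\infty p_\mu\,dz=(2/\lambda)^{2/5}$. Using $\nu\ge n-Cn_\dn$, we find
\begin{align}
\tfrac52P&\ge3-\tfrac12(I-X^2)-O(\delta),\label{P1}\\
\tfrac52P&\ge(4/\lambda^2)^{1/5}\big(3-I/2\lambda^2\big)-O(\delta).\label{P2}
\end{align}
With $\lambda^2=2^{1/3}$, the second bound gives $E\ge3\cdot2^{1/3}-O(\delta)$.

\section{Dynamics at unitarity}

\subsection{The spins stay sorted}

\noindent{\bf Result 1.} {\it On any fixed time interval, $\delta\to0$ as $\Lambda\to\infty$, uniformly over all solutions. If $g=n^{-3/5}n_\up n_\dn w^2$, then $\varepsilon^2\le{\rm const}\,(1+t)^{2/3}\Lambda^{-1/3}$.}

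\medskip
The special case describes a cooled gas whose friction rate is proportional to the local Fermi energy. Its spins stay sorted for all $t\ll\Lambda^{1/2}$. The proof, in Appendix~\ref{A}, counts the $\up\dn$ pairs that have exchanged their order along the axis. Earlier high-friction results~\cite{Huo19} compare the mixture with a smooth limiting flow, which is not available here because of the shocks and the spin interface.

\subsection{The bounce}

Let $\Omega=\sqrt{12/5}$, $t_1=\pi/2$, $t_2=t_1+\pi/\Omega$ and $\eta=8-5\cdot4^{1/5}=1.4024\ldots$. The times $t_1$ and $t_2$ are $0.25$ and $0.573$ trap periods.

\medskip
\noindent{\bf Result 2.} {\it For every $d\ge R$, the mean square distance starts at $I(0)=1+d^2$ and obeys}
\beq
I(t_1)\le1-\frac{\eta}{d^2}+O(\delta),\qquad
I(t_2)\ge\frac{\eta}{d^2}-O(\delta)+\begin{cases}1+d^2/3&\text{(isolated)},\\ 2^{4/3}-1&\text{(cooled)}.\end{cases} \label{bounce}
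\eeq

Equations~(\ref{hydro}) give the virial relation $\ddot I=4K+2P-2I$. Eliminating either $K$ or $P$ with (\ref{energy}), we obtain
\begin{align}
\ddot I+4I&=4E-8P+O(\delta),\label{vir1}\\
\ddot I+\Omega^2I&=\tfrac45E+\tfrac{16}{5}K+O(\delta).\label{vir2}
\end{align}
The first relation will force the gas to overshoot, and the second will force it to rebound.

We begin by showing that $X$ cannot fall faster than in free motion. Let $\chi=\sqrt{z^2+a^2}$ and $Y=\int_0^\infty\chi n\,dz$. Since $\chi''\ge0$, $\Pi\ge0$ and $z\chi'\le\chi$, Eqs.~(\ref{hydro}) give $\ddot Y+Y\ge0$. Also $\dot Y(0)=0$, so $Y(t)\ge Y(0)\cos t$ for $t\le\pi$. Letting $a\to0$ gives $X\ge d\cos t$.

Now write $I=I_0+h$, where $I_0=1+d^2\cos^2t$ describes free motion. Then $h(0)=\dot h(0)=0$, and (\ref{vir1}) with $E\le E_0$ gives
\beq
\ddot h+4h\le-8(P-1)+O(\delta). \label{h}
\eeq
For $t\le t_1$ we have $I-X^2\le1+h$, so (\ref{P1}) implies $P\ge1-h/5-O(\delta)$. Hence $\ddot h+\Omega^2h\le O(\delta)$. The Green's function $\sin(\Omega t)/\Omega$ is nonnegative up to $\pi/\Omega>t_1$, and therefore $h\le O(\delta)$ on $[0,t_1]$.

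We insert this back into (\ref{P1}), and into (\ref{P2}) with $\lambda^2=I_0$, to get
\[
P\ge\max\{1,(4/I_0)^{1/5}\}-O(\delta).
\]
Integrating (\ref{h}) against $\frac12\sin2t$ now gives
\beq
h(t_1)\le-4\int_0^{\pi/2}\!\big[(4/I_0)^{1/5}-1\big]_+\sin2t\,dt+O(\delta)
=-\frac4{d^2}\int_1^4\!\big[(4/u)^{1/5}-1\big]du+O(\delta)=-\frac{\eta}{d^2}+O(\delta).
\eeq
This is the first inequality in (\ref{bounce}).

Finally, multiply (\ref{vir2}) by $\sin\Omega(t-t_1)$, which is nonnegative on $[t_1,t_2]$, and integrate. Since $K\ge0$,
\beq
I(t_1)+I(t_2)\ge\tfrac23\inf E-O(\delta).
\eeq
Using $E=3+d^2/2$ or $E\ge3\cdot2^{1/3}-O(\delta)$ completes the proof.

For $d=R$ and large $\Lambda$, Results 1 and 2 give
\beq
b(0)\simeq1.06R,\qquad b(t_1)<0.322R,\qquad b(t_2)>0.692R\ \ \text{(isolated)}.
\eeq
For a cooled gas the last number is $0.460R$. Appendix~\ref{D} shows that, in an isolated gas without mixing, the bounces become arbitrarily numerous and asymptotically elastic as $d/R\to\infty$.

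\subsection{Separation of the centers of mass}

Define
\beq
z_*=\frac{2^{1/6}\,32}{35\pi}\,R=0.32666\ldots\,R .
\eeq

\noindent{\bf Result 3.} {\it In every time window of length $\tau$,}
\beq
\frac1\tau\int\bar z\,dt\ge z_*-O(1/\tau)-O(\delta),\qquad
\max\bar z\ge\frac{z_*}{1+6/\tau^2}-O(\delta). \label{plateau}
\eeq

The proof is in Appendix~\ref{B}. It does not use the initial shape of the clouds, and for arbitrary initial states the constant is sharp: two polarized half-clouds resting side by side have $\bar z=z_*$.

Combining (\ref{com}), (\ref{bounce}) and (\ref{plateau}) shows that the center of mass itself turns around.

\medskip
\noindent{\bf Result 4.} {\it (a) If $R\le d\le1.09R$ and $\Lambda$ is large enough, $\bar z$ later exceeds its value at $t_1$, which is below $R/\sqrt8$. (b) The same holds for every $d\ge R$ in an isolated gas with $\varepsilon\equiv0$ and the usual shock structure specified in Appendix~\ref{C}.}

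\medskip
For (a), note that $d\le1.09R$ gives $(1-\eta/d^2)^{1/2}<0.9233$, whereas $z_*>0.9239$. Choose $\tau$ large in (\ref{plateau}), and then $\Lambda$ large. For $d=R$, the center of mass is below $0.322R$ at $t_1$ and exceeds $0.324R$ within five further trap periods. Part (b) uses the heating by the first shock and is proved in Appendix~\ref{C}.

The guaranteed margin is small because we have not excluded that a few fast atoms carry off the energy of the rebound. Mild information on the shape removes this possibility. H\"older's inequality gives $X\ge b/\sqrt\kappa$, where $\kappa=I^{-2}\int_0^\infty z^4n\,dz$. If $\kappa$ at $t_2$ is at most the Gaussian value 3, an isolated gas with $d=R$ and large $\Lambda$ has $\bar z(t_2)>0.40R$.

\section{Collisional dynamics away from unitarity}

Our proofs use the equation of state only through (\ref{eos}), which does not demand scale invariance. By Tan's pressure relation~\cite{Tan08}, $e-\frac52p$ is proportional to the contact, which vanishes with the minority density. Conditions~(\ref{eos}) are thus natural at finite scattering length $a_s$, although there we take them as assumptions.

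For any such equation of state, Results 1--4 hold unchanged. At fixed $k_Fa_s\ne0$ one can increase $\Lambda$ by increasing $E_F/\hbar\omega_z$. A miscible gas, well below the ferromagnetic threshold, then also bounces and stays separated for as many trap periods as desired. A crossover from merging to separation at a fixed observation time therefore need not locate a phase transition.

\section{Discussion}

The rebound and the subsequent separation found in Ref.~\cite{Taylor11} require neither the TF ansatz nor repulsion. Drag keeps the spins sorted, Pauli pressure resists their compression, and the virial relations force an overshoot and a rebound. This establishes, for initially degenerate clouds with strong mean fields of either sign, the collisional mechanism proposed in Refs.~\cite{Sommer11,Goulko11}.

The size of the separation is also constrained on both branches. If the flow dies out while the spins are still sorted, (\ref{vir2}) gives $I=E/3+O(\delta)$. For $d=R$ the resting position then satisfies $0.326R<\bar z<0.541R$. The value $0.4R$ of Ref.~\cite{Taylor11} lies in this range.

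Our results have limits. They are bounds on solutions, not an existence theorem. Like Ref.~\cite{Taylor11}, we neglect viscosity and apply hydrodynamics to the polarized wings, which are in fact collisionless. We have not shown that the drag in the experiment is large enough for our error terms to be negligible, and we do not compute the bounce period or its damping. For $d>1.09R$ at finite drag, we prove the rebound of $b$ but not that of $\bar z$. Finally, we do not claim that the upper branch is absent. Evidence such as the softening of the spin-dipole mode or a complete arrest of spin diffusion~\cite{Valtolina17} is unaffected.

In summary, a bounce followed by a long-lived separation is a general property of this hydrodynamics at strong spin drag. It cannot by itself identify the branch of the resonance.

\appendix

\section{Bound on mixing}\label{A}

Below, $C'$ denotes constants that depend only on $d$ and $C$.

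By the second condition in (\ref{eos}), $n+n^{6/5}$ is bounded by an arbitrarily small multiple of $p$ plus a multiple of $n$. The third condition then gives $e\ge2p-C'n$. Thus $E\le E_0$ bounds $K$, $I$, $P$ and $\int n^{7/5}dz$. Since $n_<n^{1/5}\le n_<^{1/2}n^{7/10}$, the Cauchy-Schwarz inequality yields (\ref{energy}).

Let $M=\int_0^zn\,dz'$. This is a Lipschitz function with $\partial_tM=-j$. For Lipschitz $\phi$ with $\phi(0)=0$, we test the momentum equation with $\phi(M)$, extended oddly to $z<0$. Using $n\Pi-j^2=np+n_\up n_\dn w^2$, we get
\beq
\frac{d}{dt}\int_0^\infty\!\phi(M)j\,dz=\int_0^\infty\!\phi'(M)\,(np+n_\up n_\dn w^2)\,dz-\int_0^\infty\!\phi(M)zn\,dz. \label{bony}
\eeq
Identities of this type go back to Bony~\cite{Bony87}; see also Ref.~\cite{Serre18}.

Write $\iint$ for the integral over all $z$ and over times up to $t$. Taking $\phi(M)=M$ bounds $\iint(np+n_\up n_\dn w^2)$. The second condition in (\ref{eos}) and Young's inequality give $n^2+n^{12/5}\le C'(np+n)$. Therefore
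\beq
\iint\big(np+n_\up n_\dn w^2+n^2+n^{12/5}\big)\le C'(1+t), \label{st}
\eeq
whatever the value of $\Lambda$.

In the spirit of Glimm's interaction functional~\cite{Glimm65}, consider the fraction of pairs in the wrong order,
\[
Q=\int dz\,n_\dn(z)\int_{-\infty}^zdz'\,n_\up(z').
\]
We have $Q(0)=0$. Counting only pairs with $z'<0<z$ gives $Q\ge\varepsilon^2$. The continuity equations give $\dot Q=-\int n_\up n_\dn w\,dz$, so
\beq
\varepsilon(t)^2\le\iint n_\up n_\dn|w|. \label{Q}
\eeq

Fix $L>1$ and divide space-time into three parts.
\begin{itemize}
\item Where $n_<<1/L$ or $p>Ln$, we have $n_\up n_\dn\le(n+np)/L$. By Cauchy-Schwarz and (\ref{st}), this part contributes at most $C'(1+t)/\sqrt L$.
\item Where $|w|>L$ or $|w|<1/L$, the integrand is at most $(n_\up n_\dn w^2+n^2)/L$. This part contributes at most $C'(1+t)/L$.
\item Elsewhere, $p\le Ln$ and (\ref{eos}) bound $n$ from above. The state then lies in a compact set with $n_\up n_\dn w\ne0$, on which $n_\up n_\dn|w|\le C_Lg$ for some constant $C_L$.
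\end{itemize}
With (\ref{drag}) we obtain $\varepsilon^2\le C'(1+t)/\sqrt L+C_LS/\Lambda$. Choosing first $L$ and then $\Lambda$ large proves the first part of Result 1.

For the special $g$, we have $n_\up n_\dn|w|\le(n^{12/5})^{1/2}(n_\up n_\dn w^2)^{1/6}g^{1/3}$. H\"older's inequality, (\ref{st}) and (\ref{drag}) then give the stated rate.

\section{Lower bound on the separation}\label{B}

Put $R_*=2^{1/6}R$ and $y=z/R_*$. The static polarized half-cloud has density and pressure
\[
n_*=\frac{32}{5\pi R_*}(1-y^2)^{5/2},\qquad p_*=An_*^{7/5}=\tfrac17n_*R_*^2(1-y^2).
\]
Its mean position is $z_*=\frac67y_0R_*$, where $y_0=16/15\pi$. The fraction of its atoms below $y$ is $\xi(y)=\frac{32}{5\pi}\int_0^y(1-u^2)^{5/2}du$. Define
\beq
G(y)=\frac{5}{(1-y^2)^{5/2}}\int_y^1(1-u^2)^{3/2}du=\frac52\int_0^1\frac{u^{3/2}\,du}{\sqrt{1-(1-y^2)u}}.
\eeq
The second form shows that $G$ decreases from $1/y_0$ to $1$. The first gives $(1-y^2)G'=-5(1-yG)$.

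Regard the following as functions of $\xi\in[0,1]$:
\beq
\phi=1-y_0G,\qquad \rho=2(1-yG),\qquad \Psi=\int_\xi^1(1-\phi)\,d\xi'.
\eeq
Then $\phi$ increases from $0$ to $1-y_0$, and $0\le\rho\le2$. Exchanging the order of integration gives
\[
\int_0^1yG\,d\xi=\frac{16}{\pi}\int_0^1u^2(1-u^2)^{3/2}du=\frac12,
\]
so that $\int_0^1\rho\,d\xi=1$. The differential equation for $G$ gives
\[
\phi'(\xi)\,p_*=\tfrac5{12}z_*\rho,\qquad \Psi=\tfrac7{12}z_*\rho\,n_*.
\]
The second relation is checked by differentiating with respect to $y$. By the weighted arithmetic-geometric mean inequality, for all $\nu,k\ge0$,
\beq
kA\phi'\nu^{12/5}+\Psi=z_*\rho\,n_*\Big[\tfrac5{12}k(\nu/n_*)^{12/5}+\tfrac7{12}\Big]\ge z_*\rho\,k^{5/12}\nu. \label{amgm}
\eeq

Now let $\Phi=\int_0^\infty\phi(M)zn\,dz$. It satisfies
\[
0\le\Phi\le(1-y_0)X,\qquad \dot\Phi=\int_0^\infty\phi(M)j\,dz,\qquad X-\Phi=\int_0^\infty\Psi(M)\,dz.
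\]
Identity (\ref{bony}) gives
\beq
\ddot\Phi+X\ge\int_0^\infty\big[\phi'(M)np+\Psi(M)\big]dz. \label{Phi}
\eeq
Although $\phi'$ diverges at $\xi=1$, one may first apply (\ref{bony}) with $\phi$ held constant near $\xi=1$, and then use monotone convergence.

Since $np\ge A\nu^{12/5}$, Eq.~(\ref{amgm}) with $k=1$ yields
\[
\ddot\Phi+X\ge z_*(1-2C\varepsilon).
\]
Averaging over the window, with $|\dot\Phi|\le\sqrt{2K}$, gives the first bound in (\ref{plateau}) for $X$. Next let $X_m$ be the maximum of $X$ on $[t,t+\tau]$. Then
\beq
\frac{\tau^2}{4}\big[z_*(1-2C\delta^2)-X_m\big]\le\Phi(t)+\Phi(t+\tau)-2\Phi(t+\tau/2)\le2(1-y_0)X_m.
\eeq
As $8(1-y_0)<6$, the second bound follows. Equation~(\ref{com}) transfers both bounds to $\bar z$.

\section{Shock heating}\label{C}

For $\varepsilon\equiv0$, the isolated $\up$ cloud is a gas of adiabatic index $7/5$ that strikes a wall at $z=0$. It first touches the wall at $t_c=\arccos(R/d)$. Label its fluid elements by their initial positions $d-R\cos\alpha$, with $0<\alpha<\pi$. The fraction of atoms closer to the wall than element $\alpha$ is
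\[
\xi(\alpha)=\frac{16}{5\pi}\int_0^\alpha\sin^6u\,du.
\]

We assume the usual structure of a piecewise smooth flow. Each element moves with the undisturbed cloud until it meets a leading front, at an increasing, piecewise smooth time $t_s(\alpha)\ge t_c$. The front obeys the Rankine-Hugoniot conditions and may have zero strength. The entropy variable $k=p/An^{7/5}$ never decreases along a trajectory.

Let $s(\alpha)\le1$ be the inverse Mach number of the front. The sound speed ahead of it is $R\sin\alpha/\sqrt5$, so $dt_s=\sqrt5\,s\,d\alpha$. The undisturbed central element would reach the wall at $t_1$, so $t_s(\pi/2)\le t_1$. Hence
\beq
\int_0^{\pi/2}s\,d\alpha\le\frac{\theta}{\sqrt5},\qquad\theta=\arcsin\frac Rd. \label{front}
\eeq

Across the front, the pressure and the density jump by the factors $(7-s^2)/6s^2$ and $6/(1+5s^2)$~\cite{LL}. For $t\ge t_1$ and $\alpha\le\pi/2$ we thus have $k^{5/12}\ge F(s)$, where
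\beq
F=\Big(\frac{7-s^2}{6s^2}\Big)^{5/12}\Big(\frac{1+5s^2}{6}\Big)^{7/12},\qquad
-\frac{F'}{F}=\frac{35\,(1-s^2)^2}{6s(7-s^2)(1+5s^2)}.
\eeq
The remaining elements have $k\ge1$. Equations (\ref{amgm}) and (\ref{Phi}) therefore give, for $t\ge t_1$,
\beq
\ddot\Phi+X\ge z_*(1+\Delta),\qquad\Delta=\int_0^{\pi/2}q\,[F(s)-1]\,d\alpha,\qquad q=\rho\,\frac{d\xi}{d\alpha}.
\eeq
As in Appendix~\ref{B}, the long-time average of $\bar z=X$ is at least $z_*(1+\Delta)$. It remains to bound $\Delta$.

The ratio $-F'/F$ decreases with $s$, so $F$ is convex, and $F\ge1$. Its tangents at $s=1/2$, $1/3$ and $1/5$, rounded down, give
\beq
F-1\ge\max\{0.456\,(0.622-s),\ 1.55\,(0.464-s),\ 5.11\,(0.315-s),\ 0\}. \label{tangent}
\eeq

We next show that $\rho\ge2-3\xi$ for $\xi\le1/2$. In the notation of Appendix~\ref{B}, $\xi\ge\frac{32}{5\pi}(y-\frac56y^3)$, so $y\le0.27$. Since $G<2.95$, we have $yG<0.8$ and hence $G'\le-1$. It follows that $yG\le y(2.95-y)\le\frac32\xi$, as claimed.

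Thus $q\ge(2-3\xi)\,d\xi/d\alpha$. This lower bound is log-concave in $\alpha$ on $(0,\pi/2]$, because $\sin\alpha$ and $2-3\xi(\alpha)$ are positive and concave there. Its minimum on an interval is therefore at an endpoint. At $\alpha=0.57$, $0.71$, $0.93$ and $\pi/2$ it exceeds $0.05$, $0.15$, $0.5$ and $0.5$, respectively.

With (\ref{tangent}), we obtain $q(F-1)\ge0.22\,(s_0-s)$, where
\[
s_0=0,\ \ 0.315,\ \ 0.464,\ \ 0.622\quad\text{on}\quad[0,0.57],\ \ [0.57,0.71],\ \ [0.71,0.93],\ \ [0.93,\pi/2].
\]
The integral of $s_0$ exceeds $0.544$, so (\ref{front}) gives
\beq
\Delta\ge0.1196-0.0984\,\theta.
\eeq
On the other hand, (\ref{bounce}) with $d^2=8/\sin^2\theta$ gives
\beq
\frac{\bar z(t_1)}{z_*}-1\le\frac{1-\eta\sin^2\theta/16}{z_*}-1\le0.0824-0.0948\sin^2\theta.
\eeq
The first right-hand side minus the last decreases with $\theta$. For $d\ge1.09R$ we have $\theta<1.162$, and this difference exceeds $0.002$. Hence the long-time average of $\bar z$ is larger than $\bar z(t_1)$. Smaller $d$ is covered by the argument for Result 4(a), which completes the proof of Result 4(b).

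\section{Repeated bounces}\label{D}

Take an isolated gas with $\varepsilon\equiv0$. By Cauchy-Schwarz, $K'=K-\dot I^2/8I\ge0$. Put $W=K'+\frac52P=E-I/2-\dot I^2/8I$. The virial relation gives
\beq
\dot W=-\frac{\dot I}{4I}\,(4K'+2P),\qquad\tfrac45W\le4K'+2P\le4W.
\eeq
Thus $WI^{1/5}$ does not increase while $I$ rises, and $WI$ does not increase while $I$ falls.

Let $u=I/2E$, so that $W=E(1-u)$ at turning points. By (\ref{vir1}) and (\ref{vir2}), $\ddot I>0$ for $u<1/6$ and $\ddot I<0$ for $u>1/2$. Suppose a minimum has $(6u_-)^{1/5}<1/6$. The following rise ends at some $u_+\ge1/6$ with $(1-u_+)u_+^{1/5}\le u_-^{1/5}$. The next fall ends at some $u_-'\le1/2$ with $u_-'(1-u_-')\le u_+(1-u_+)$. Hence
\beq
u_-'\le1-u_+\le(6u_-)^{1/5}.
\eeq
Both endpoints are reached in finite time. Otherwise the same inequalities would hold for a limiting value of $u$, at which $\ddot I$ is bounded away from zero.

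By (\ref{bounce}), there is a minimum with $u_-<1/(6+d^2)$. Iterating shows that any prescribed number of bounces occurs when $d/R$ is large enough. Each of them returns $b$ to a fraction of $b(0)$ that tends to one as $d/R\to\infty$.

\end{document}
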